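\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath,amsthm}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}

\DeclareMathOperator{\dom}{dom}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\fbs}{\mathit{fbs}}
\newcommand{\Cmin}{C_{\min}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}

\begin{document}

\title{Sensitivity and Degree of Transitively Invariant Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How small can the sensitivity of a nonconstant Boolean function on $N$ variables be, if the function is invariant under a transitive permutation group?  Chakraborty gave an example with $s(f) = O(N^{1/3})$, which is conjectured to be optimal.  The best general lower bound we know of in earlier work is $\Omega(N^{1/8})$, a consequence of Huang's theorem.

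We do not settle the conjecture, but we prove two results about it.  First, every such function satisfies $s(f) = \Omega(N^{1/5})$ and $\deg(f) = \Omega(N^{1/3})$.  Second, we rule out a natural way to finish the job.  By Huang's theorem, the conjecture would follow from the bound $s(f)\deg(f) = \Omega(N)$.  We show that this bound holds for minterm-transitive functions and for functions with small DNFs.  We then refute it in general, by giving transitively invariant functions with $s(f)\deg(f) = O(N^{0.972})$.
\end{abstract}

\section{Introduction}

A Boolean function is \emph{transitively invariant} if the permutations of its variables that preserve it can carry any variable to any other.  Symmetric functions, graph properties, and functions invariant under cyclic shifts are all of this kind.  Since no variable is more important than another, one expects such a function to be complex unless it is constant.  Work going back to Rivest and Vuillemin~\cite{RV} asks how far this expectation is justified for the standard complexity measures.

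For sensitivity the question is due to Tur\'an~\cite{Tur}, who proved that nontrivial properties of $n$-vertex graphs have sensitivity $\Omega(n)$.  Chakraborty~\cite{Cha} found a cyclically invariant function on $N$ variables with $s(f) = \Theta(N^{1/3})$, and showed that no \emph{minterm-transitive} function does better.  Chaubal and G\'al~\cite{CG} extended this lower bound to further classes, including functions with sparse DNFs.  It is conjectured that
\begin{equation}\label{conj}
s(f) = \Omega(N^{1/3})
\end{equation}
for every nonconstant transitively invariant $f$ (see~\cite{CKP}).  Block sensitivity was studied in the same setting by Sun~\cite{Sun}, who proved $bs(f) = \Omega(N^{1/3})$, and by Drucker~\cite{Dru} and Amano~\cite{Ama}, whose results together show that the minimum for minterm-transitive functions is $\Theta(N^{3/7})$.

When~\cite{Dru} was written, even $s(f) = N^{\Omega(1)}$ was open.  This was settled by Huang's theorem $\deg(f) \leq s(f)^2$~\cite{Hua}.  Together with Sun's bound it gives $s(f) = \Omega(N^{1/12})$, as noted in~\cite{CKP}.  The exponent improves to $1/8$ if one starts instead from $\deg(f) = \Omega(N^{1/4})$, the degree analogue of the quantum lower bound of Sun, Yao and Zhang~\cite{SYZ}.  A quadratic bound on block sensitivity in terms of sensitivity would have given a further improvement, but such a bound has recently been refuted~\cite{OAI}.

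We make two contributions.  In Section~\ref{lboundsec} we raise the general lower bounds to $s(f) = \Omega(N^{1/5})$ and $\deg(f) = \Omega(N^{1/3})$.  The proof is short.  As in~\cite{SYZ, Sun}, we translate a lightest sensitive block by the invariance group.  We keep all the translates as a fractional packing, and we keep track of the size of the block, which is at most $s(f)$.  Only the size of the packing then has to be bounded through the degree.

In the same section we consider the inequality
\begin{equation}\label{product}
s(f)\deg(f) = \Omega(N).
\end{equation}
By Huang's theorem it implies~(\ref{conj}), and it holds with equality, up to a constant, for Chakraborty's example.  We prove it for all transitively invariant functions with a certificate of size $O(s(f))$.  These include the minterm-transitive functions and the functions with DNFs of size $2^{O(s(f))}$.  Thus~(\ref{product}) looks like a good candidate for the reason behind~(\ref{conj}).  In Section~\ref{uboundsec} we show that it is false by a polynomial factor.  The example iterates a DNF built from a tournament.  Functions of this type go back to Ambainis and Sun~\cite{AS}, and iterating them is also the approach of~\cite{OAI}.  We use them in a different range of parameters, and we arrange for a transitive symmetry group.

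These results fall short of deciding~(\ref{conj}): the optimal exponent is only confined to the interval $[1/5, 1/3]$.

\section{Preliminaries}

We index variables by a set $V$ of size $N$, and identify a subset of $V$ with its indicator string.  Logarithms are to base 2.

\subsection{Sensitivity, degree, and certificates}

For $x \in \{0,1\}^V$ and $B \subseteq V$, write $x^B$ for $x$ with the bits in $B$ flipped.  The block $B$ is \emph{sensitive for $x$} if $f(x^B) \neq f(x)$, and an index $i$ is sensitive if $\{i\}$ is.  For $b \in \{0,1\}$, let $s_b(f)$ be the largest number of sensitive indices of any $x \in f^{-1}(b)$.  The \emph{sensitivity} is $s(f) = \max(s_0(f), s_1(f))$.

A \emph{fractional packing} at $x$ gives nonnegative weights to the sensitive blocks for $x$, so that the blocks containing any one index have total weight at most 1.  The \emph{fractional block sensitivity} $\fbs(f)$ is the largest total weight of a fractional packing at any input.

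The \emph{degree} $\deg(f)$ is the degree of the unique multilinear real polynomial that equals $f$ on $\{0,1\}^V$.  A \emph{top monomial} is a set of $\deg(f)$ variables whose product has a nonzero coefficient in this polynomial.  The \emph{approximate degree} $\adeg(f) \leq \deg(f)$ is the least degree of a polynomial that is within $1/3$ of $f$ on every input.

A \emph{pattern} is a string $p \in \{0,1,*\}^V$, with \emph{domain} $\dom(p) = \{i : p_i \neq *\}$.  A \emph{mismatch} between $x$ and $p$ is an index $i \in \dom(p)$ with $x_i \neq p_i$, and $x$ \emph{matches} $p$ if there is none.  We call $p$ a \emph{certificate} if $f$ is constant on the inputs matching $p$.  Let $\Cmin(f)$ be the least value of $|\dom(p)|$ over all certificates $p$.

\subsection{Permutations and invariance}

Permutations of $V$ act on subsets, strings, and patterns by moving coordinates.  We say $f$ is \emph{invariant} under a permutation group $\Gamma$ if $f(\sigma(x)) = f(x)$ for all $x$ and all $\sigma \in \Gamma$.  It is \emph{transitively invariant} if this holds for a transitive $\Gamma$.  It is \emph{minterm-transitive}~\cite{Cha} if there are a transitive $\Gamma$ and a pattern $p$ such that $f(x) = 1$ exactly when $x$ matches $\sigma(p)$ for some $\sigma \in \Gamma$.

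Transitivity enters our lower bounds through the following standard fact.

\begin{mylem}\label{uniform} \cite{RV}
Let $\sigma$ be a uniform element of a transitive group $\Gamma$ on $V$.  Then $\Pr[i \in \sigma(B)] = |B|/N$ for all $i \in V$ and $B \subseteq V$.
\end{mylem}

\begin{proof}
For each $j \in V$, the elements with $\sigma^{-1}(i) = j$ form a coset of the stabilizer of $i$.  So $\sigma^{-1}(i)$ is uniform over $V$.
\end{proof}

\subsection{Three known inequalities}

The following results hold for every Boolean function $f$.  They are used only in Section~\ref{lboundsec}.

\begin{mythm}\label{huang} \cite{Hua}
$\deg(f) \leq s(f)^2$.
\end{mythm}

\begin{mythm}\label{kt} \cite{KT}
There is an absolute constant $c$ such that $\fbs(f) \leq c \cdot \adeg(f)^2$.
\end{mythm}

\begin{mythm}\label{simon} \cite{Sim}
If $f$ is not identically 0, then $f(x) = 1$ for at least a $2^{-s_1(f)}$ fraction of all inputs $x$.
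\end{mythm}

\section{Lower Bounds on $s(f)$ and $\deg(f)$}\label{lboundsec}

Our general lower bound is the following.

\begin{mythm}\label{lbound}
Let $f$ be a nonconstant, transitively invariant function on $N$ variables.  Then
\[
N \leq c \cdot \min(s(f), \deg(f)) \cdot \adeg(f)^2 ,
\]
where $c$ is the constant of Theorem~\ref{kt}.  In particular, $s(f) \geq (N/c)^{1/5}$ and $\deg(f) \geq (N/c)^{1/3}$.
\end{mythm}

\begin{proof}
Let $f$ be invariant under the transitive group $\Gamma$.  Negating $f$ changes none of the quantities involved, so we may assume $f(\emptyset) = 0$.  Choose a set $B$ of least size with $f(B) = 1$, and let $w = |B| \geq 1$.

Since $f$ vanishes on all proper subsets of $B$, every index in $B$ is sensitive for the input $B$.  Hence $w \leq s(f)$.  For the same reason, setting the variables outside $B$ to 0 turns $f$ into the AND of $w$ variables.  Hence $w \leq \deg(f)$.

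For each $\sigma \in \Gamma$, the block $\sigma(B)$ is sensitive for the all-zero input.  Give it weight $N/(w|\Gamma|)$, adding the weights when different elements $\sigma$ produce the same block.  By Lemma~\ref{uniform}, each index lies in $\sigma(B)$ for exactly $w|\Gamma|/N$ elements $\sigma$, so it carries total weight 1.  We have a fractional packing of total weight $N/w$, and Theorem~\ref{kt} gives
\[
N \leq w \cdot \fbs(f) \leq c \cdot w \cdot \adeg(f)^2 .
\]
This is the stated inequality.  Using $\adeg(f) \leq \deg(f)$, we get $N \leq c \deg(f)^3$ and $N \leq c \cdot s(f)\deg(f)^2$.  By Theorem~\ref{huang}, the last expression is at most $c \cdot s(f)^5$.
\end{proof}

For instance, a nontrivial property of $k$-uniform hypergraphs on $n$ vertices has sensitivity $\Omega({n \choose k}^{1/5})$.  Theorem~\ref{lbound} also shows that~(\ref{conj}) holds for every function with $\adeg(f) = O(s(f))$.

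We turn next to~(\ref{product}).  The fact that certificates must meet top monomials is familiar from the proof of Midrij\=anis's bound on decision tree depth~\cite{Mid}.  For transitively invariant functions it has the following consequence.

\begin{mylem}\label{hit}
If $f$ is nonconstant and transitively invariant, then $\Cmin(f)\deg(f) \geq N$.
\end{mylem}

\begin{proof}
Let $p$ be a smallest certificate and $S$ a top monomial.  Suppose $S \cap \dom(p) = \emptyset$.  No other monomial of $f$ contains $S$, so fixing the variables in $\dom(p)$ leaves the coefficient of $S$ unchanged.  But this restriction makes $f$ constant, a contradiction.  So every top monomial meets $\dom(p)$.

By invariance, $\sigma(S)$ is a top monomial for each $\sigma$ in the invariance group.  For a uniform $\sigma$, Lemma~\ref{uniform} now gives
\[
1 \leq \bE\, |\sigma(S) \cap \dom(p)| = \frac{\deg(f)\,\Cmin(f)}{N}. \qedhere
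\]
\end{proof}

\begin{mycor}\label{special}
Let $f$ be nonconstant and transitively invariant.
\begin{enumerate}
\item If $f$ is minterm-transitive, then $2s(f)\deg(f) \geq N$.
\item If $f$ has a DNF with $t$ terms, then $(s(f) + \log t)\deg(f) \geq N$.
\end{enumerate}
\end{mycor}

\begin{proof}
For the first part, let $p$ be the defining pattern.  It is a certificate.  By symmetry between the two bit values, we may assume that at least half of the defined entries of $p$ are 1.  Let $x$ match $p$ and be 0 outside $\dom(p)$.  Changing any 1 of $x$ to 0 leaves too few 1's to match any translate of $p$.  So $s(f) \geq |\dom(p)|/2 \geq \Cmin(f)/2$.

For the second part, Theorem~\ref{simon} shows that some term is satisfied by at least a $2^{-s(f)}/t$ fraction of the inputs.  This term is a certificate with at most $s(f) + \log t$ defined entries.

In both cases the claim follows from Lemma~\ref{hit}.
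\end{proof}

With Theorem~\ref{huang}, the first part recovers Chakraborty's bound $s(f) = \Omega(N^{1/3})$ for minterm-transitive functions.  The second part gives the same bound when $\log t = O(N^{1/3})$, a case already covered in~\cite{CG}.  What is new here is only that both follow from the single inequality~(\ref{product}).

\section{An Example with Small $s(f)\deg(f)$}\label{uboundsec}

We now show that~(\ref{product}) does not extend to all transitively invariant functions.

\begin{mythm}\label{ubound}
For each $h \geq 0$ there is a nonconstant, transitively invariant function $f_h$ on $N = 39753^h$ variables such that
\[
s(f_h) \leq 21 \cdot 78^h \qquad \text{and} \qquad \deg(f_h) \leq 378^h .
\]
In particular, $s(f_h)\deg(f_h) \leq 21 N^{0.972}$.
\end{mythm}

The function $f_h$ is the $h$-fold composition of a fixed function $g$ with itself.  Since $g$ is minterm-transitive, it obeys Corollary~\ref{special}, and the saving appears only under composition.  The idea is as follows.  The pattern defining $g$ has $r$ ones and $m$ zeros, with $m$ larger than $r$.  A tournament makes its translates mutually exclusive on about $2rm$ variables, so the degree is only $r + m$.  Meanwhile the inner copies of $g$ are much less sensitive on 0-inputs than on 1-inputs.  The $m$ zeros of the pattern are therefore cheap, and the sensitivity grows by a factor not much larger than $r$ at each level.

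The properties we need are collected in a lemma, whose proof we defer.  For an input $x$, call a sensitive index $i$ a \emph{sensitive one} or a \emph{sensitive zero} according to the value of $x_i$.

\begin{mylem}\label{gadget}
Let $q = 2m+1$ be a prime with $m$ odd, and let $r$ divide $m$.  There is a nonconstant minterm-transitive function $g$ on $qr$ variables with the following properties.
\begin{enumerate}
\item $\deg(g) \leq r + m$.
\item If $g(x) = 1$, then $x$ has at most $r$ sensitive ones and at most $m$ sensitive zeros.
\item If $g(x) = 0$, then $x$ has at most $3$ sensitive ones and at most $2m/r + 1$ sensitive zeros.
\end{enumerate}
\end{mylem}

\begin{proof}[Proof of Theorem~\ref{ubound}]
Apply Lemma~\ref{gadget} with $q = 631$, $m = 315$, and $r = 63$.  The resulting $g$ has $n = 39753$ variables and degree at most $378$.  Let $f_0$ be the identity function on one bit, and define
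\[
f_{h+1}(y^1, \ldots, y^n) := g(f_h(y^1), \ldots, f_h(y^n)),
\]
where $y^1, \ldots, y^n$ are disjoint groups of variables.

By induction, each $f_h$ is nonconstant.  Suppose $g$ is invariant under a transitive group $\Gamma$ and $f_h$ under a transitive group $\Gamma_h$.  Then $f_{h+1}$ is invariant under $\Gamma \times \Gamma_h$, where the first factor permutes the groups of variables and the second acts within all of them at once.  This action is transitive.  Substituting polynomials gives $\deg(f_{h+1}) \leq 378 \deg(f_h)$, so $\deg(f_h) \leq 378^h$.

Fix an input to $f_{h+1}$, and let $x_i = f_h(y^i)$.  A variable in the $i$th group is sensitive for $f_{h+1}$ exactly when it is sensitive for $f_h$ at $y^i$ and $i$ is sensitive for $g$ at $x$.  So each sensitive one of $x$ contributes at most $s_1(f_h)$ sensitive variables, and each sensitive zero contributes at most $s_0(f_h)$.  Lemma~\ref{gadget} now yields
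\begin{align*}
s_1(f_{h+1}) &\leq 63\, s_1(f_h) + 315\, s_0(f_h), \\
s_0(f_{h+1}) &\leq 3\, s_1(f_h) + 11\, s_0(f_h).
\end{align*}
We claim that $s_1(f_h) \leq 21 \cdot 78^h$ and $s_0(f_h) \leq 78^h$.  This holds for $h = 0$, and the inductive step follows from
\[
63 \cdot 21 + 315 = 78 \cdot 21, \qquad 3 \cdot 21 + 11 = 74 \leq 78 .
\]
Finally, $78 \cdot 378 = 29484$, and $\log 29484 / \log 39753 < 0.972$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{gadget}]
Let $Q$ be the group of nonzero squares in $\bF_q$.  It is cyclic of order $m$.  Since $m$ is odd, $-1 \notin Q$.  So for distinct $i, j \in \bF_q$, exactly one of $j - i$ and $i - j$ lies in $Q$.  Writing $i \rightarrow j$ when $j - i \in Q$, we obtain the Paley tournament on $\bF_q$.  Let $Q_0$ be the subgroup of $Q$ of order $m/r$, and write $[a]$ for the coset $aQ_0$.

The variables of $g$ are indexed by $\bF_q \times (Q/Q_0)$.  We view this set as an array with $q$ rows and $r$ columns.  For $i \in \bF_q$, define a pattern $p^i$ as follows:
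\begin{itemize}
\item $p^i$ equals 1 on all $r$ positions of row $i$;
\item for each $j$ with $i \rightarrow j$, $p^i$ equals 0 at position $(j, [j - i])$;
\item $p^i$ equals $*$ everywhere else.
\end{itemize}
Thus $p^i$ has $r$ ones and $m$ zeros.  Let $g(x) = 1$ exactly when $x$ matches some $p^i$.  This function is nonconstant, since the all-zero input matches no $p^i$.

For $a \in Q$ and $b \in \bF_q$, consider the permutation $(j, [u]) \mapsto (aj + b, [au])$.  These permutations form a transitive group on the positions.  The one given by $(a, b)$ carries row $i$ to row $ai + b$, and carries position $(i + u, [u])$ to $(ai + b + au, [au])$.  Hence it carries $p^i$ to $p^{ai+b}$.  The patterns $p^i$ therefore form a single orbit, and $g$ is minterm-transitive.

If $i \rightarrow j$, then $p^i$ is 0 at position $(j, [j-i])$ while $p^j$ is 1 there.  So no input matches two of the patterns.  It follows that $g$ is the sum of their indicator functions, each of which has degree $r + m$.  This proves part 1.

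If $x$ matches $p^i$, then every sensitive index for $x$ lies in $\dom(p^i)$.  This proves part 2.

For part 3, suppose $g(x) = 0$.  Each sensitive index is then the only mismatch between $x$ and some $p^i$.  For $b \in \{0,1\}$, let $I_b$ be the set of $i$ such that $x$ has exactly one mismatch with $p^i$, and $x$ has value $b$ at that position.  There are at most $|I_1|$ sensitive ones and at most $|I_0|$ sensitive zeros.  We will use the fact that a tournament on $k$ vertices has average in-degree and average out-degree $(k-1)/2$.

If $j \in I_1$, then row $j$ of $x$ consists entirely of ones.  So whenever $i, j \in I_1$ and $i \rightarrow j$, the input $x$ has a mismatch with $p^i$ in row $j$.  As there is only one mismatch with $p^i$, each vertex has out-degree at most 1 in the tournament induced on $I_1$.  Hence $|I_1| \leq 3$.

If $j \in I_0$, then row $j$ of $x$ has exactly one zero, say in column $[u_j]$.  If also $i \in I_0$, then $x$ is 0 wherever $p^i$ is 0.  So whenever $i, j \in I_0$ and $i \rightarrow j$, we must have $[j - i] = [u_j]$.  For a given $j$ this leaves $m/r$ possibilities for $i$.  Each vertex therefore has in-degree at most $m/r$ in the tournament induced on $I_0$, and $|I_0| \leq 2m/r + 1$.
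\end{proof}

Theorem~\ref{ubound} limits a whole family of arguments.  Suppose that $N = O(s(f)^{\alpha}\deg(f))$ for all nonconstant transitively invariant $f$.  Taking $f = f_h$ gives $78^{\alpha} \geq 39753/378$, and so $\alpha > 1.06$.  Combined with Theorem~\ref{huang}, such an inequality can therefore give at best the exponent $1/(2 + \alpha) < 0.327$.  On the other hand, the functions $f_h$ give no counterexample to~(\ref{conj}): our bound on their sensitivity is about $N^{0.41}$.

\section{Open Problems}

The main problem is still to decide~(\ref{conj}).  By Theorem~\ref{lbound} and Lemma~\ref{hit}, a counterexample must have approximate degree much larger than its sensitivity, and all of its certificates must be much larger than its sensitivity as well.  It must also have $\fbs(f)$ much larger than $s(f)^2$.  We do not know whether the functions of~\cite{OAI} can be adapted to this purpose.

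A more modest goal is to prove $\deg(f) = \Omega(\sqrt{N})$ for all nonconstant transitively invariant $f$.  This would be tight, as the function $g$ of Lemma~\ref{gadget} with $r = m$ shows.  It would also give $s(f) = \Omega(N^{1/4})$.

\begin{thebibliography}{99}

\bibitem{Ama} K. Amano. Minterm-transitive functions with asymptotically smallest block sensitivity. \emph{Information Processing Letters} 111, 2011.

\bibitem{AS} A. Ambainis and X. Sun. New separation between $s(f)$ and $bs(f)$. arXiv:1108.3494, 2011.

\bibitem{Cha} S. Chakraborty. On the sensitivity of cyclically-invariant Boolean functions. \emph{Discrete Mathematics and Theoretical Computer Science} 13(4), 2011.

\bibitem{CKP} S. Chakraborty, C. Kayal, and M. Paraashar. Separations between combinatorial measures for transitive functions. \emph{Discrete Mathematics and Theoretical Computer Science} 27(2), 2025.

\bibitem{CG} S. Chaubal and A. G\'al. Tight bounds on sensitivity and block sensitivity of some classes of transitive functions. \emph{Theoretical Computer Science} 946, 2023.

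\bibitem{Dru} A. Drucker. Block sensitivity of minterm-transitive functions. arXiv:1001.2052, 2010.

\bibitem{Hua} H. Huang. Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture. \emph{Annals of Mathematics} 190(3), 2019.

\bibitem{KT} R. Kulkarni and A. Tal. On fractional block sensitivity. \emph{Chicago Journal of Theoretical Computer Science}, 2016.

\bibitem{Mid} G. Midrij\=anis. Exact quantum query complexity for total Boolean functions. arXiv:quant-ph/0403168, 2004.

\bibitem{OAI} OpenAI. A superquadratic separation between sensitivity and block sensitivity. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{RV} R. L. Rivest and J. Vuillemin. On recognizing graph properties from adjacency matrices. \emph{Theoretical Computer Science} 3, 1976.

\bibitem{Sim} H.-U. Simon. A tight $\Omega(\log\log n)$-bound on the time for parallel RAM's to compute nondegenerated Boolean functions. In \emph{Foundations of Computation Theory}, 1983.

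\bibitem{Sun} X. Sun. Block sensitivity of weakly symmetric functions. \emph{Theoretical Computer Science} 384(1), 2007.

\bibitem{SYZ} X. Sun, A. C. Yao, and S. Zhang. Graph properties and circular functions: how low can quantum query complexity go? In \emph{IEEE Conference on Computational Complexity}, 2004.

\bibitem{Tur} G. Tur\'an. The critical complexity of graph properties. \emph{Information Processing Letters} 18, 1984.

\end{thebibliography}

\end{document}
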